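# The tetrahedral space forms via the Hopf fibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirivì and Spreafico constructed a fundamental domain for the generalized binary tetrahedral group $P'_{8\cdot3^s}$ acting on $S^3$. From it they derived equivariant cell decompositions of spheres and an explicit periodic free resolution with minimal ranks $1,2,2,1$. We give short proofs of these results. Lifting the vertices, edges and faces of a tetrahedron through the Hopf map gives a cell structure with $1,2,2,1$ orbits of cells, whose chain complex is their minimal complex. A separate short argument gives their fundamental domain.

## 1. Results and background

Fix $s\ge2$, as in [CS], and put $m=3^{s-1}$ and $k=(m+1)/2$. The group
$$G=P'_{8\cdot3^s}=\langle p,q,z\mid p^2=(pq)^2=q^2,\ zpz^{-1}=q,\ zqz^{-1}=pq,\ z^{3m}=1\rangle=Q_8\rtimes\mathbb Z/3m$$
has order $24m$. For real $\theta$ write $\xi^\theta=e^{i\pi\theta/(3m)}$. For $\ell$ prime to $3$, define $\alpha_\ell:G\to U(2)$ by
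$$p\mapsto\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad q\mapsto\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad z\mapsto-\xi^{2\ell}R,$$
where $R$ is the matrix $\frac12(1+p+q+pq)$. It is classical that the free linear actions of $G$ on spheres are exactly the direct sums of the $\alpha_\ell$ [W].

In $G$ and in $\mathbb ZG$ put
$$x=p^2z,\qquad u=qx^{3k},\qquad w=qx^{2k},\qquad [n]=1+x+\dots+x^{n-1},\qquad N=\sum_{g\in G}g .$$
Let $K$ be the free left $\mathbb ZG$-module with basis $o$ in degree 0, $a,b$ in degree 1, $c,d$ in degree 2 and $e$ in degree 3, and set
$$
\begin{aligned}
\partial a&=(x-1)o,\qquad \partial b=(u-1)o,\\
\partial c&=[3]a-(1+u)b,\\
\partial d&=(1+w+w^2)b-\bigl([k+3]+w[k]+w^2[k]\bigr)a,\\
\partial e&=(1-u)c+(1-w)d.
\end{aligned}\tag{1}
$$
Given $\ell$, choose $\nu$ with $\nu\ell\equiv k\pmod{3m}$. Put $x_\ell=p^2z^\nu$, and put $q_\ell=q^{\pm1}$ according as $\nu\equiv\pm1\pmod 3$. Define $K^{(\ell)}$ like $K$, with $x_\ell,q_\ell$ in place of $x,q$. The *splice* of $K^{(\ell_0)},K^{(\ell_1)},\dots$ has $K^{(\ell_j)}$ in degrees $4j,\dots,4j+3$, with basis $o^{(j)},\dots,e^{(j)}$, and $\partial o^{(j)}=Ne^{(j-1)}$ for $j\ge1$.

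**Theorem 1.**

1. For the action $\alpha_{\ell_0}\oplus\dots\oplus\alpha_{\ell_{n-1}}$, the sphere $S^{4n-1}$ has a free $G$-CW structure whose chain complex is the splice of $K^{(\ell_0)},\dots,K^{(\ell_{n-1})}$.
2. Every infinite splice is a free resolution of $\mathbb Z$ over $\mathbb ZG$, with ranks $1,2,2,1,1,2,2,1,\dots$. It is 4-periodic if all $\ell_j$ are equal.
3. Every resolution of $\mathbb Z$ by finitely generated free $\mathbb ZG$-modules has at least these ranks in every degree.

Under $\alpha_k$ there is a unit vector $v$ with $xv=\xi v$. Let $\mathcal P=\operatorname{conv}(Gv)$, and write $[g,g',\dots]$ for the convex hull of $gv,g'v,\dots$. A *fundamental domain* is a closed connected set whose translates cover the space and have pairwise intersections with empty interior.

**Theorem 2.** The facets of $\mathcal P$ are the $G$-translates of the octahedron
$$[1,\ x,\ qx^m,\ qx^{m+1},\ px^{2m},\ px^{2m+1}]$$
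and of the following $(3^s-3)/2$ tetrahedra, where $1\le h\le(m-1)/2$:
$$[1,x,qx^{m+h},qx^{m+h+1}],\quad[qx^m,qx^{m+1},px^{2m+h},px^{2m+h+1}],\quad[px^{2m},px^{2m+1},x^h,x^{h+1}].$$
The union of these polytopes projects radially to a fundamental domain on $S^3$. The same holds for $\alpha_\ell$ after applying the automorphism $x\mapsto x_\ell$, $q\mapsto q_\ell$.

### Previous work

The resolution, its minimality and Theorem 2 are due to Chirivì and Spreafico [CS]. They induce to a representation on $\mathbb R^8$, describe its orbit polytope as a join of four polygons, and determine which faces survive projection to $\mathbb R^4$. They then sort the facets into orbits and assemble a cell structure with ranks $1,4,4,1$. Finally they reduce this, by explicit chain maps and a homotopy, to a complex $E_\bullet$ with ranks $1,2,2,1$. I know of no later simplification of this proof. The group of order 24 is treated in [TZ, FGMS, CGS], and [TZ] also studies the cohomology of the whole family.

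The use of the Hopf fibration for space forms goes back to Threlfall and Seifert [TS]. Rastanawi and Rote [RR] use it to study orbit polytopes. The existence of *some* cell structure on $S^3/G$ with $1,2,2,1$ cells follows from the classical genus two Heegaard splitting of this Seifert manifold. For the computation of chain complexes from Heegaard or surgery descriptions, see [N, Y]. That route requires such a description, an identity among relations, and an identification with the given linear action. We need none of these.

### What is new

The contribution is the proofs. We read (1) directly off a circle, an annulus and a solid torus (§§2–3), with no polytopes and no reduction of a larger complex. An invertible change of basis turns (1) into $E_\bullet$ (§6). Thus $E_\bullet$ is itself a cellular chain complex, whereas [CS] shows that it is chain equivalent to one. Theorem 2 is proved directly in $\mathbb C^2$ (§5) and is not used for Theorem 1. No result of [CS] is assumed.

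## 2. The tetrahedron

Let $G$ act through $\alpha_k$. Conjugation by $R$ permutes $p,q,pq$ cyclically. The eigenvalues of $R$ are $\xi^{\pm m}=e^{\pm i\pi/3}$, so $R^3=-1$. Choose a unit vector $v$ with $Rv=\xi^{-m}v$. Since $x=\xi^{m+1}R$,
$$xv=\xi v,\qquad x^3=\xi^3 .$$

Take the Hermitian product to be linear in the first variable. The numbers $\langle gv,v\rangle$ for $g=p,q,pq$ are equal, by conjugation by $R$. Their sum is $\langle(2R-1)v,v\rangle=-i\sqrt3$, so each equals $-i/\sqrt3$. Hence, with $\sigma=iq$,
$$u=\xi^{3/2}\sigma,\qquad\sigma^2=1,\qquad\langle\sigma v,v\rangle=1/\sqrt3.\tag{2}$$

Put $r=\xi^{-1}w$. Since $3\mid m$, we have $r=\xi^{m-1}qx$, so $rgv=\xi^mq(zgz^{-1})v$ for $g\in Q_8$. Therefore $r$ cyclically permutes
$$v_0=v,\qquad v_1=\xi^mqv=\xi^{-m/2}\sigma v,\qquad v_2=\xi^{2m}pv,$$
and it multiplies $v_3=pqv$ by the primitive cube root of unity $\omega=-\xi^m$. As $\det r=\xi^{4m}=\omega$, the other eigenvalue of $r$ is $1$. So we can write
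$$v_j=v'+\omega^jv''\quad(j=0,1,2),\qquad rv'=v',\qquad v''\in\mathbb Cv_3.\tag{3}$$

Let $\eta:S^3\to\mathbb{CP}^1=S^2$ be the Hopf map. The group $U(2)$ acts on $S^2$ by rotations. The four points $A_j=\eta(v_j)$ are the vertices of a regular spherical tetrahedron, because $|\langle v_i,v_j\rangle|=1/\sqrt3$ for $i\ne j$. The group $Q_8$ permutes them as the Klein four-group, and $x$ permutes them as a 3-cycle.

So $G$ maps onto the rotation group of the tetrahedron, which has order 12. The kernel has order $2m$ and contains $x^3=\xi^3$, which has order $2m$. Hence the kernel is $\langle x^3\rangle$, and $\alpha_k$ is faithful. Since $x^3=u^2=w^3=\xi^3$, the stabilizers are as follows.

| simplex | stabilizer | order |
|---|---|---|
| vertex $A_0$ | $\langle x\rangle$ | $6m$ |
| edge $A_0A_1$ | $\langle u\rangle$ | $4m$ |
| face $\Delta=A_0A_1A_2$ | $\langle w\rangle$ | $6m$ |

## 3. The cells of $S^3$

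The group $G$ is transitive on the vertices, on the edges and on the faces of the tetrahedron. It therefore suffices to cut the preimages of the three open simplices above into cells that are freely permuted by the stabilizer, and then to translate by $G$.

### Over the vertex

Let $o=v$ and $a=\{\xi^\theta v:0\le\theta\le1\}$. Their $\langle x\rangle$-translates cut the circle $\eta^{-1}(A_0)$ into $6m$ points and $6m$ arcs, and $\partial a=(x-1)o$.

### Over the edge

For $0\le\tau\le1$, let $\gamma(\tau)$ be the unit vector in the direction of $(1-\tau)v+\tau\sigma v$. By (2), in suitable unitary coordinates $\gamma$ is an arc of length less than $\pi/2$ on the unit circle of $\mathbb R^2\subset\mathbb C^2$. The Hopf map wraps this circle twice around a great circle, so it maps $\gamma$ homeomorphically onto the edge $A_0A_1$.

Thus $(\tau,\theta)\mapsto\xi^\theta\gamma(\tau)$ identifies the annulus $[0,1]\times\mathbb R/6m\mathbb Z$ with $\eta^{-1}(A_0A_1)$. Since $\sigma\gamma(\tau)=\gamma(1-\tau)$, the element $u$ acts as the glide reflection
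$$u(\tau,\theta)=(1-\tau,\ \theta+\tfrac32).$$

Let $b$ be the straight segment from $v=(0,0)$ to $uv=(1,\frac32)$. Its $\langle u\rangle$-translates form a zigzag that cuts the annulus into $4m$ triangles. These are the translates of the triangle $c$ with corners $(0,0)$, $(0,3)$, $(1,\frac32)$. We read off
$$\partial b=(u-1)o,\qquad\partial c=[3]a-(1+u)b .$$

### Over the face

Let $\lambda_0$ be the complex linear form with $\lambda_0(v')=1$ and $\lambda_0(v'')=0$. It is $r$-invariant, and on $S^3$ it vanishes only over $A_3\notin\Delta$. Define the *height* $\theta$ of a point $y\in\eta^{-1}(\Delta)$ by $\lambda_0(y)\in\mathbb R_{>0}\,\xi^\theta$. This identifies $\eta^{-1}(\Delta)$ with $\Delta\times\mathbb R/6m\mathbb Z$. The element $w=\xi r$ acts as a screw motion: it turns $\Delta$ by the rotation $\rho:A_0\mapsto A_1\mapsto A_2$ and adds 1 to the height. We work in the cover $\Delta\times\mathbb R$.

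Along $b$, the value of $\lambda_0$ is a positive multiple of $\xi^{3\tau/2}(1-\tau+\tau\xi^{m/2})$, and $\xi^{m/2}=e^{i\pi/6}$. So $b$ rises by $\frac32+\frac m2=k+1$. Hence we have three edges
$$b:(A_0,0)\to(A_1,k+1),\qquad wb:(A_1,1)\to(A_2,k+2),\qquad w^2b:(A_2,2)\to(A_0,k+3).$$
Join them by vertical segments, descending by $k$, $k$ and $k+3$. The result is a loop $\Lambda$ in the 1-skeleton, with cellular chain
$$(1+w+w^2)b-\bigl(w[k]+w^2[k]+[k+3]\bigr)a.\tag{4}$$

We now span $\Lambda$ by a disc. To accommodate the vertical segments, blow up the corners of $\Delta$. That is, take a regular hexagon $\mathcal H$ centred at $0$ and a surjection $\mathcal H\to\Delta$ that commutes with the rotation $\rho$, collapses three alternate sides to the corners, and is otherwise injective. Then $\Lambda$ is the image of the graph of a continuous function $F:\partial\mathcal H\to\mathbb R$ that is affine on the collapsed sides. Extend $F$ to $\mathcal H$ by $F(ty)=tF(y)$ for $0\le t\le1$. The element $w^j$ carries the graph of $F$ to the graph of
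$$F_j=F\circ\rho^{-j}+j .$$

The loop $w\Lambda$ uses the edges $wb$, $w^2b$ and $w^3b=\xi^3b$. So $F_1-F_0$ equals $3$ over $A_0A_1$ and equals $0$ over the other two edges of $\Delta$. It is therefore nonnegative on all of $\partial\mathcal H$. It equals 1 at the centre and is affine along radii, so it is positive in the interior.

Thus $F_j<F_{j+1}$ in the interior for all $j$, and $F_{j+3}=F_j+3$. The graphs therefore cut the open solid torus into $6m$ open discs and $6m$ open slabs. The group $\langle w\rangle$ permutes each of these two families simply transitively.

Let $d$ be the graph of $F_0$, and let $e$ be the slab between the graphs of $F_0$ and $F_1$. Their characteristic maps, defined on $\mathcal H$ and $\mathcal H\times[0,1]$, are induced by
$$y\mapsto(y,F_0(y)),\qquad (y,t)\mapsto\bigl(y,(1-t)F_0(y)+tF_1(y)\bigr).$$
The boundary of $d$ is (4). The slab has bottom $d$ and top $wd$. Its side wall maps into the 1-skeleton except over $A_0A_1$. There it is the strip between $b$ and $u^2b$, which is $c\cup uc$. So, for one orientation of $e$,
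$$\partial e=(1-w)d+(\varepsilon+\varepsilon'u)c,\qquad\varepsilon,\varepsilon'\in\{\pm1\}.$$
The coefficient of $b$ in $\partial\partial e=0$ gives $(\varepsilon+\varepsilon'u)(1+u)=1-w^3=1-u^2$. Hence $\varepsilon=1$ and $\varepsilon'=-1$.

We have obtained a free $G$-CW structure on $S^3$ with chain complex $K$.

## 4. Proof of Theorem 1

**Other actions on $S^3$.** If $\nu\equiv1\pmod3$, then $\alpha_\ell(x_\ell)=\alpha_k(x)$ and $\alpha_\ell(q_\ell)=\alpha_k(q)$. If $\nu\equiv-1$, the same holds after conjugating $\alpha_\ell$ by $(p-pq)/\sqrt2\in SU(2)$, since this conjugation inverts both $R$ and $q$. Now $x,q$ generate $G$ and $\alpha_k$ is faithful, so the two representations have the same image. They therefore differ by the automorphism $x\mapsto x_\ell$, $q\mapsto q_\ell$, and §3 gives the complex $K^{(\ell)}$ for $\alpha_\ell$.

**Higher spheres.** We use the standard join construction. Let $W$ be the sum of the first $j$ representations, with unit ball $B$. The map
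$$B\times S^3\to S(W\oplus\mathbb C^2),\qquad(y,y')\mapsto\bigl(y,\sqrt{1-|y|^2}\,y'\bigr)$$
is equivariant and identifies $\operatorname{int}B\times S^3$ with the complement of $S(W)$. Take as new cells the products of $B$ with the cells of $S^3$.

The ball $B$ has even dimension and $G$ preserves its orientation. So the new cells satisfy the formulas of $K^{(\ell_j)}$, except that the boundary of $B\times o$ is the fundamental cycle of $S(W)$. For a suitable orientation of $B$ this cycle is $Ne^{(j-1)}$. Part 1 follows by induction. Part 2 follows because $S^{4n-1}$ has no reduced homology below its top degree.

**Homology.** Apply $\mathbb Z\otimes_G-$ to the resolution. The only nonzero differentials are multiplication by $24m$ in degrees $4j>0$, and
$$\partial c=3a-2b,\qquad\partial d=-(3k+3)a+3b$$
in degrees $4j+2$. This matrix has coprime entries and determinant $3-6k=-3m$. Hence, for $n>0$,
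$$H_n(G;\mathbb Z)=\mathbb Z/3m,\quad 0,\quad \mathbb Z/24m,\quad 0\qquad\text{for }n\equiv1,2,3,0\pmod 4.\tag{5}$$

**Minimality.** Let $L_\bullet$ be a free resolution with finite ranks $f_n$. Following Swan [S], put $\mu_n=f_n-f_{n-1}+\dots\pm f_0$. The kernel $\Omega_n$ of $L_n\to L_{n-1}$, where $L_{-1}=\mathbb Z$, is free abelian of rank $|G|\mu_n-(-1)^n$. So $\mu_n\ge1$ for even $n$, and $\mu_n\ge0$ for odd $n$.

Suppose $n$ is odd and $\mu_n=0$. Then $\Omega_n\cong\mathbb Z$, and the action on it is trivial because $H_1(G)$ has odd order. Thus $H_{n+2}(G)\cong H_1(G;\Omega_n)=H_1(G)$. By (5) this is impossible for $n\equiv1\pmod4$. So $\mu_n\ge1,1,1,0$ for $n\equiv0,1,2,3$, and therefore $f_n=\mu_n+\mu_{n-1}\ge1,2,2,1$ respectively. ∎

## 5. Proof of Theorem 2

We use the standard fact that any two facets of a polytope of dimension at least 2 are joined by a chain of adjacent facets. The following lemma is [CS, Theorem 6.4].

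**Lemma.** Let a nontrivial finite group act freely and orthogonally on $S^{n-1}$, and let $P$ be the convex hull of an orbit that spans $\mathbb R^n$. Then the facets of $P$ have a system of orbit representatives with connected union. Every such union projects radially to a fundamental domain.

*Proof.* The case $n=1$ is trivial. The barycentre of the orbit is fixed, so it is $0$. Hence $0$ is interior to $P$, and radial projection identifies $\partial P$ with the sphere. An element preserving a facet fixes its nonzero barycentre, so the facets are permuted freely. This gives the second claim.

For the first claim, take a maximal family of inequivalent facets with connected union. By maximality, every facet adjacent to a member is equivalent to a member. So the translates of the family are closed under adjacency, and hence include all facets. ∎

The vertices of $\mathcal P$ form four regular $6m$-gons $\Pi_j=\{\xi^nv_j:n\in\mathbb Z\}$. So $\mathcal P$ is invariant under the group $\Gamma=G\langle\xi\rangle=G\cup Gr\cup Gr^2$. Put
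$$I_j=\{v_j,\xi v_j\},\qquad O=\operatorname{conv}(I_0\cup I_1\cup I_2),\qquad T_h=\operatorname{conv}(I_0\cup\xi^hI_1).$$
The polytopes in Theorem 2 are $O$ and $T_h,rT_h,r^2T_h$ for $1\le h\le(m-1)/2$. Each $T_h$ is a tetrahedron, since $v_0,v_1$ is a complex basis. From $qv_0=\xi^{-m}v_1$ and $qv_1=\xi^{-2m}v_0$ we get
$$qT_h=\xi^{h-2m}T_{m-h}.\tag{6}$$

**Step 1: $O,T_1,\dots,T_{m-1}$ are facets.** Put $\phi=\pi/(3m)$. Let $\lambda_h$ be the complex linear form with $\lambda_h(v_0)=1$ and $\lambda_h(v_1)=\xi^{-h}$. On $\Pi_0\cup\Pi_1$, the function $\operatorname{Re}(\xi^{-1/2}\lambda_h)$ has maximum $\cos(\phi/2)$, attained exactly on $I_0\cup\xi^hI_1$.

By (3), $v_2=-\omega v_0-\omega^2v_1$ and $v_0-v_1\in\mathbb Cv_3$. By (2), $|v_0-v_1|^2=2-2\cos(\pi/6)/\sqrt3=1$. Hence
$$|\lambda_h(v_2)|=|1-\xi^{m-h}|,\qquad|\lambda_h(v_3)|=|1-\xi^{-h}|.$$
For $1\le h\le m-1$, both numbers are at most
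$$2\sin\bigl(\tfrac\pi6-\tfrac\phi2\bigr)=\cos\tfrac\phi2-\sqrt3\sin\tfrac\phi2<\cos\tfrac\phi2 .$$
So the maximum on $\mathcal P$ is attained exactly on $T_h$. For $h=0$ we have $\lambda_0(v_2)=1$ and $\lambda_0(v_3)=0$, so it is attained exactly on $O$.

**Step 2: their $\Gamma$-translates are all the facets.** It suffices to show that this family is closed under adjacency.

The four triangles of $T_h$ lie in $T_{h+1}$, $T_{h-1}$, $\xi T_{h-1}$ and $\xi^{-1}T_{h+1}$. Each of these lies in a facet of the family other than $T_h$. For the extreme indices, use $T_0\subset O$ and $T_m\subset\xi^{2m}qO$, which follows from (6).

The facet $O$ meets $\xi^{-1}O$, $\xi O$, $r^jT_1$ and $r^j\xi^{-1}T_1$, for $j$ modulo 3, in the eight triangles with vertex sets
$$\{v_0,v_1,v_2\},\quad\{\xi v_0,\xi v_1,\xi v_2\},\quad\{v_j,\xi v_j,\xi v_{j+1}\},\quad\{v_j,v_{j+1},\xi v_{j+1}\}.$$
By Euler's formula, a 3-polytope with six vertices has at most eight 2-faces. So these are all its 2-faces, and $O$ is an octahedron.

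**Step 3: the orbits.** Since $rO=O$, the octahedra form one $G$-orbit. By (6), every tetrahedral facet is $G$-equivalent to one of the $3(m-1)/2$ listed tetrahedra.

The pair $\Pi_0,\Pi_1$ carries the $6m(m-1)$ distinct facets $\xi^nT_h$, and $G$ is transitive on the six pairs of polygons. So there are at least $36m(m-1)=|G|\cdot3(m-1)/2$ tetrahedral facets. Hence no two listed tetrahedra are equivalent.

Finally, $r^jT_h$ contains $I_j\subset O$, so the union is connected and the Lemma applies. The statement for $\alpha_\ell$ follows from the first paragraph of §4. ∎

## 6. Comparison with [CS], and applications

Nothing in this section is needed for Theorems 1 and 2. References are to the arXiv version of [CS]. There the representation with $xv=\xi v$ is labelled $m+1$. With $z\mapsto-\xi^{2\ell}R$, its correct label is $k=(m+1)/2$, as §2 shows. This affects only the labelling of the actions.

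**The complex $E_\bullet$.** Make the triangular change of basis
$$e_0=o,\qquad e_{1,1}=a,\qquad e_{1,2}=b-u(x^{-1}+x^{-2})a,$$
$$e_{2,1}=c,\qquad e_{2,2}=-w^{-1}d-(1+w^{-1})c,\qquad e_3=w^{-2}e .$$
Using $u=wx^k$ and $u^2=w^3=x^3$, the formulas (1) become
$$
\begin{aligned}
\partial e_{1,1}&=(x-1)e_0,\qquad\partial e_{1,2}=(ux^{-2}-1)e_0,\\
\partial e_{2,1}&=(1-ux^{-1}-ux^{-2})e_{1,1}-(1+u)e_{1,2},\\
\partial e_{2,2}&=\bigl((1+w+w^{-1}x)[k]-1\bigr)e_{1,1}+(x^k+u-w)e_{1,2},\\
\partial e_3&=(1-w^{-1}x^k)e_{2,1}+(1-w^{-1})e_{2,2}.
\end{aligned}
$$
For instance, both sides of the third line equal $\bigl((1+w+w^2)[k]-[3]\bigr)a+(x^k+u-w)b$. Substituting $u=qx^{3k}$, $w=qx^{m+1}$ and $w^{-1}=px^{2m-1}$ gives exactly the formulas of [CS, §10.2].

**The intermediate cell structure.** The cells with ranks $1,4,4,1$ in [CS, §10.1] also arise from §3. Cut the annulus along the finer zigzag of all segments of slope $\pm\frac12$ between 0-cells. This gives three orbits of crossing edges and three orbits of triangles. Let $\beta$ be the segment from $xv$ to $ux^{-1}v$, and build $\Lambda$ from $\beta,r\beta,r^2\beta$. Then $F_1-F_0=1$ everywhere, and $d$ and $w^{-1}e$ play the roles of their cells $c_{2,1}$ and $c_3$.

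**The cohomology ring.** By (5) and universal coefficients, $H^n(G;\mathbb Z)$ is $0,\ \mathbb Z/3m,\ 0,\ \mathbb Z/24m$ for positive $n\equiv1,2,3,0$. Homology and cohomology with coefficients in $\mathbb Z/3$ are $\mathbb Z/3$ in every degree.

The abelianization $G/Q_8$ is cyclic of order $3m$, generated by $x$. Let $\epsilon_n$ be the generators of its standard resolution, whose differentials are alternately $x-1$ and $[3m]$. In its group ring $[6k]-[3]=[3m]$. So the quotient map lifts to a chain map that begins
$$o\mapsto\epsilon_0,\quad a\mapsto\epsilon_1,\quad b\mapsto[3k]\epsilon_1,\quad c\mapsto-\epsilon_2,\quad d\mapsto\epsilon_2,\quad e\mapsto x^{2k}[k]\epsilon_3,\quad o^{(1)}\mapsto8k\,\epsilon_4 .$$
The pullback $X$ of the dual class $\epsilon_2^*$ generates $H^2(G)$, and the class $Y_0$ dual to $o^{(1)}$ generates $H^4(G)$. Since $(\epsilon_2^*)^2=\epsilon_4^*$ [CE, XII.7], we get $X^2=8kY_0$.

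Choose an odd $k'\equiv k\pmod{3m}$. Then $Y=k'Y_0$ generates $H^4(G)\cong\mathbb Z/|G|$. Multiplication by such a class is an isomorphism $H^n\to H^{n+4}$ for $n>0$ [CE, XII.11]. Comparing orders in each degree gives
$$H^*(G;\mathbb Z)\cong\mathbb Z[X,Y]/(3^sX,\ 8\cdot3^sY,\ X^2-8Y).$$
This is the ring found in [CS]. There the last relation is stated with $Y_0$ in place of $Y$; the factor $k$ above corrects that choice of generator.

**Reidemeister torsion.** Let $\chi$ be the character that is trivial on $Q_8$ and has $\chi(z)=\xi^2$, and put $t_j=\chi(x_{\ell_j})$. Since $\chi(N)=0$, the twisted complex of $S^{4n-1}/G$ splits into $n$ blocks. In block $j$, the coefficients of $o$ in $\partial a$, of $b$ in $\partial c$ and of $d$ in $\partial e$ are
$$t_j-1,\qquad -(1+t_j^{3k}),\qquad 1-t_j^{2k}.$$
These are nonzero, because $t_j$ has odd order $3m$ and $3\nmid k$. So the complex is acyclic, and its torsion is
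$$\prod_{j=0}^{n-1}\frac{(t_j-1)(t_j^{2k}-1)}{t_j^{3k}+1}\ \in\ \mathbb C^*/\langle-\xi^2\rangle .$$
Since $2m-1\equiv-2k\pmod{3m}$, this is the formula of [CS, §10.5].
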